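\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\db}{\bar\partial}
\newcommand{\hr}{\hat r}
\newcommand{\hD}{\hat\Delta}
\newcommand{\hj}{\hat\jmath}
\newcommand{\con}{\mathbin{\lrcorner}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{Magnetic $AdS_3\times\mathbb R^2$: Stability at all Kaluza-Klein levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the linear stability, in the full IIB supergravity, of the nonsupersymmetric $AdS_3\times\mathbb R^2$ solution produced by an $R$-symmetry magnetic field. The internal space is any Sasaki-Einstein five-manifold. Every mode satisfies the Breitenlohner-Freedman bound if and only if the first nonzero eigenvalue of the scalar Laplacian on this space is at least 12. Equivalently, the gauge theory must have no chiral meson of dimension less than 2. The solution is therefore stable on all smooth supersymmetric quotients $S^5/\Gamma$ with $\Gamma\neq1$, on the $Y^{p,q}$, and on the regular spaces over the del Pezzo surfaces $dP_3,\dots,dP_8$. On $T^{1,1}$ it is destabilized by a massive Kaluza-Klein vector. Probe D3-branes have positive energy in every case.
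\end{abstract}

\tableofcontents

\section{Introduction}

A background magnetic field drives a holographic four-dimensional CFT to an infrared geometry $AdS_3\times\mathbb R^2$~\cite{DK,A}. This is one of the simplest top-down models of a nonsupersymmetric critical system, but it can describe a ground state only if it is stable. Stability is usually tested within a consistent truncation. That test is incomplete: there are vacua whose tachyons appear only among the higher Kaluza-Klein (KK) modes~\cite{KKtach}.

Almuhairi and Polchinski~\cite{AP} studied these solutions on $S^5$, with three magnetic charges $q_I$. They found a supersymmetric locus, and argued that the known instabilities are absent for a range of nonsupersymmetric charges. Donos, Gauntlett and Pantelidou~\cite{DGP} analyzed a large part of $SO(6)$ gauged supergravity and found that only a narrow range survives. In particular, at $q_1=q_2=q_3$ a $W$ boson violates the Breitenlohner-Freedman (BF) bound~\cite{BF}. Ref.~\cite{AP} observed that an orbifold can project out the dangerous five-dimensional fields, and Ref.~\cite{DGP} found no instability of the equal-charge solution within minimal supergravity. More recently the $W$ instability has been studied as a function of the bulk gauge coupling~\cite{Strydom}. All of this work is five-dimensional. The KK tower was left open, and to our knowledge no nonsupersymmetric member of the family has been shown to be stable in ten dimensions.

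Here we settle the question for equal charges. This solution lies in minimal gauged supergravity, so it lifts on any compact Sasaki-Einstein five-manifold $\Sigma$~\cite{lift}. We take $R_{\alpha\beta}=4g_{\alpha\beta}$, and assume that the cone over $\Sigma$ has a parallel holomorphic three-form, so that the UV theory is supersymmetric. Let $\lambda_1$ be the first nonzero eigenvalue of the scalar Laplacian on $\Sigma$. Our result is the following.

\begin{quote}
{\it Every linearized mode of IIB supergravity, at every KK level and for every momentum or Landau level in the plane, satisfies the BF bound if and only if $\lambda_1\geq12$.}
\end{quote}

The method is to write the mass matrix in terms of tensors on the Calabi-Yau cone. It then commutes with the cone Laplacian, and it can be bounded by Bochner identities without being diagonalized. The organization by levels resembles the KK spectrometry of Ref.~\cite{MS}, which has established the perturbative stability of other nonsupersymmetric vacua~\cite{stable}. The spectrum at zero magnetic field is known from Refs.~\cite{KRN,EST}.

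In \S2 we give the solution and the fluctuation equations, and dispose of the modes with spin. In \S3 we collect the properties of the cone that we need, and in \S4 we use them to rewrite the mass matrix. In \S5 we exhibit a tachyon whenever $\lambda_1<12$. In \S6 we show that there is none when $\lambda_1\geq12$, and we check the Coulomb branch. In \S7 we give examples and discuss what remains open.

\section{Supergravity description}

\subsection{The solution}

Let $\xi$ be the Reeb vector of $\Sigma$, $\eta$ its dual one-form, and $d\eta=2J$. The spacetime is a product $AdS_3\times M_7$, where $M_7$ is $\Sigma$ fibered over the plane by $\eta\to\tilde\eta=\eta+\mathcal A$, with $d\mathcal A=2e^{12}$ and $e^i=dx^i$. The $AdS_3$ radius and the five-form are
\begin{equation}
L^2=\tfrac13\,,\qquad F_5={\rm vol}_3\wedge F-{*F}\,,\qquad F=4e^{12}-2J\,.
\end{equation}
The BF bound is $m^2\geq-3$. The Einstein equation is $R_{MN}=\frac14\iota_MF_5\cdot\iota_NF_5$, and on $M_7$ it reads
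\begin{equation}
R_{mn}=S_{mn}\equiv\tfrac14\left(F\!\cdot\!F\,g_{mn}-2F_{mp}F_n{}^p\right),\qquad F\!\cdot\!F=24\,.
\end{equation}
At linear order the axio-dilaton is a massless ten-dimensional scalar, so it has $m^2\geq0$. The complex three-form obeys $d{*G}=iF_5\wedge G$ and decouples from the metric and five-form.

Indices $i,j$ refer to the plane and $\alpha,\beta$ to $\Sigma$. We write $F\con$ for the adjoint of $F\wedge$, and $(h\circ F)_{mn}=h_m{}^pF_{pn}+F_{mp}h^p{}_n$. Brackets and norms are integrated over $M_7$, with a factor $1/p!$ for $p$-forms. The charge $Q$ is defined by $\pounds_\xi=iQ$, so that the covariant derivatives along the plane satisfy $[D_1,D_2]=-2iQ$. With $D_\pm=D_1\pm iD_2$,
\begin{equation}
|D_\pm\psi|^2=|D\psi|^2\mp2Q|\psi|^2\,,\qquad\hbox{and hence}\qquad|D\psi|^2\geq2|Q|\,|\psi|^2\,.\label{landau}
\end{equation}
Charged modes fill normalizable Landau levels. Neutral modes are plane waves, and for these an integral over the plane means an average.

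\subsection{Modes with spin}

The masses-squared of the spin-2 modes are eigenvalues of the scalar Laplacian on $M_7$, and so are nonnegative.

A spin-1 mode is built on an $AdS_3$ one-form $W$ with $dW=M{*W}$. Its dimension is real if $M$ is real. Take $\delta g_{\mu m}=W_\mu\kappa_m$, and $\delta F_5={*W}\wedge Y+W\wedge{*Y}$ in the frame $e^m+W\kappa^m$. The field equations are
\begin{equation}
{\rm div}\,\kappa=0\,,\qquad M^2\kappa=(\Delta-2{\rm Ric})\kappa+F\con Y\,,\qquad{*dY}=-M(Y-\kappa\wedge F)\,.
\end{equation}
The operator $*d$ is self-adjoint on three-forms, so
\begin{equation}
0=\im\ip Y{*dY}=-\im M\left(|Y|^2+|M|^2|\kappa|^2+2|\nabla_{(m}\kappa_{n)}|^2\right),
\end{equation}
and $M$ is real. For $G=d(W\wedge\kappa)$ one finds $M^2\kappa_m=(d^\dagger d\kappa)_m\pm iMF_{mn}\kappa^n$. Contracting with $\bar\kappa$ gives a real quadratic equation for $M$ with nonnegative discriminant. Thus only $AdS_3$ scalars can be unstable.

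\subsection{Scalar modes}

Let $\Box\varphi=m^2\varphi$ on $AdS_3$. We use diffeomorphisms to remove $\delta g_{\mu m}$ and the traceless part of $\delta g_{\mu\nu}$, and set $\delta g_{mn}=\varphi h_{mn}$ and $t=h^m{}_m$. The traceless $\mu\nu$ equation then gives $\delta g_{\mu\nu}=-t\varphi g_{\mu\nu}$. The general self-dual perturbation consists of a shift $F\to F+\varphi\,\delta F$ and a term ${*d\varphi}\wedge u+d\varphi\wedge{*u}$, with $u$ a three-form on $M_7$.

The $\mu m$ equation and the Bianchi identity give the constraints
\begin{equation}
v\equiv{\rm div}\,h+dt=-F\con u\,,\qquad du=0\,,\label{constr}
\end{equation}
together with $\delta F=d^\dagger u+h\circ F-\frac12tF$. The dynamical equations are
\begin{align}
m^2u&=d\left(d^\dagger u+h\circ F-2tF\right),\nonumber\\
m^2h_{mn}&=\Delta_Lh_{mn}+2\nabla_{(m}v_{n)}-2\,\delta S_{mn}\,,\label{eom}
\end{align}
and the trace of the $\mu\nu$ equation follows from these. Contract them with $2u$ and $h+tg$ respectively, and add the vanishing terms $2|v+F\con u|^2+2|du|^2$. The result is $m^2\cN=\cE$, where
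\begin{align}
\cN={}&|h|^2+|t|^2+2|u|^2\,,\nonumber\\
\cE={}&|\nabla h|^2-2\textstyle\int R_{mpnq}h^{mn}h^{pq}+|dt|^2+|h\circ F-tF|^2+12|t|^2\nonumber\\
&+2|du|^2+2|d^\dagger u|^2+2|F\con u|^2+4\ip{d^\dagger u}{h\circ F-2tF}+4\ip v{F\con u}\,.\label{E}
\end{align}
In particular $m^2$ is real. Conversely, an eigenvector of $\cE$ with respect to $\cN$ that satisfies (\ref{constr}) solves (\ref{eom}).

For the three-form, take $G=d(\varphi b)+\varphi\,p\,{\rm vol}_3+{*d\varphi}\wedge c$, with $b$ a two-form and $c$ a one-form on $M_7$. The Bianchi identity and field equation include
\begin{equation}
m^2c=dp\,,\qquad p=d^\dagger c-iF\!\cdot\!b\,,\qquad m^2b=d^\dagger db+i{*(F\wedge db)}+ipF\,.
\end{equation}
Therefore
\begin{equation}
m^2\left(|b|^2+|c|^2\right)=|db|^2+i\textstyle\int\bar b\wedge db\wedge F+|p|^2\,.\label{G}
\end{equation}
The sign of $i$ here depends on the orientation, and can be reversed by complex conjugation.

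\section{Harmonics on the cone}

\subsection{Levels}

Let $\hr$ be the unit radial vector or one-form on the cone, $x=r\hr$, $\zeta=\hr+i\eta$, and $\varpi=\hr\wedge\eta+J$ the K\"ahler form. We call a tensor \emph{tangential} if it has no $\hr$ components, and \emph{horizontal} if it also has no $\xi$ components. Hatted operators act on the cone, while $\partial$ and $\db$ are the horizontal Dolbeault operators on $\Sigma$. The latter obey
\begin{equation}
[J\con,\partial]=i\db^\dagger\,,\qquad[J\con,\db]=-i\partial^\dagger\,,\qquad|\partial z|^2-|\db z|^2=4q|z|^2\,.\label{kahler}
\end{equation}
The last identity holds for a function $z$ valued in any tensor bundle of the cone, with $\hat\nabla_\xi z=iqz$, because the curvature of the cone is primitive.

Let $\hD$ be the Lichnerowicz Laplacian of the cone, acting on tensors whose orthonormal components are independent of $r$. A tensor $\Psi$ has \emph{level} $n\geq-2$ if $\hD\Psi=n(n+4)\Psi$. Then $r^n\Psi$ and $r^{-n-4}\Psi$ are harmonic, of degrees $n$ and $-n-4$. The level is preserved by projection onto complex types and by contraction with parallel tensors. The cone is Ricci-flat, so the divergence of a harmonic tensor of rank at most two is harmonic, as is the gradient of a harmonic function or one-form.

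On functions and one-forms $\hD$ has no curvature term, and (\ref{kahler}) gives $\hD\geq q^2+4|q|$. Thus
\begin{equation}
n\geq|Q|\ \ \hbox{for functions},\qquad n\geq|Q\mp1|\ \ \hbox{for $(1,0)$- and $(0,1)$-forms}.\label{nQ}
\end{equation}
Let $f$ be a harmonic function of degree $\ell>0$, with eigenvalue $\ell(\ell+4)$ on $\Sigma$. Applying (\ref{nQ}) to $\hat\partial f$ and $\hat\db f$ shows that either $f$ or $\bar f$ is holomorphic, with $\ell=|Q|\geq1$, or else $\ell\geq|Q|+2$. So $\lambda_1\geq12$ precisely when there is no nonconstant holomorphic function of degree less than 2.

When $\lambda_1\geq12$ we also have the following property:
\begin{equation}
\begin{array}{l}
\hbox{Every one-form has level $n\geq1$. The $(1,0)$-forms with $n<2$ are spanned}\\
\hbox{by $\zeta$ and by the $\hat\partial f$, with $f$ harmonic of degree $n+1$.}
\end{array}\label{gap}
\end{equation}
To see this, let $U$ be a harmonic $(1,0)$-form of degree $n\geq0$. Both ${\rm div}\,U$ and $\hat\partial U$ are harmonic of degree $n-1$, and the holomorphic three-form $\Omega$ converts $\hat\partial U$ into a one-form. If $n<1$ both vanish, since (\ref{nQ}) allows no degree between $-4$ and $0$. Cartan's formula then gives $U\propto\hat\partial(x\cdot U)$, with $x\cdot U$ harmonic of degree $n+1<2$. This contradicts $\lambda_1\geq12$. If $1\leq n<2$, what we have just shown implies $\hat\partial U=0$. Also ${\rm div}\,U$ is a constant, which can be removed by subtracting a multiple of $r\zeta$. Cartan's formula again gives $U=\hat\partial f$. Arguments of this kind are standard for Calabi-Yau cones~\cite{HS}.

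We will use two consequences of (\ref{gap}). First, each type component of a two-index tensor with $n<2$ is divergence-free, so that its contraction with $x$ is harmonic. Second, contraction with $\Omega$ turns a $(0,2)$-form of charge $Q$ into a $(1,0)$-form of charge $Q+3$. Hence a $(0,2)$-form with $n<2$ has $n\geq1$, and
\begin{equation}
-n-2\leq Q\leq n-4\,,\label{Qrange}
\end{equation}
unless it is $\hat\nabla f\con\bar\Omega$ with $f$ holomorphic, in which case $Q=n-2$.

\subsection{Bochner identities}

The cone connection along $\Sigma$ is $\hat\nabla_\alpha=\nabla_\alpha+\Gamma_\alpha$, where $\Gamma_\alpha\hr=e_\alpha$ and $\Gamma_\alpha e_\beta=-\delta_{\alpha\beta}\hr$. Define the self-adjoint operator $\cL=\Gamma_\alpha\hat\nabla_\alpha$. On two-index tensors $\cL=\cL_1+\cL_2$, according to which index $\Gamma_\alpha$ rotates, and
\begin{equation}
\cL_1\Psi=\hat\nabla(x\cdot\Psi)-\Psi-x\otimes{\rm div}\,\Psi\,.\label{L1}
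\end{equation}
If $\Psi$ is harmonic, the Laplacians of the first and last terms cancel. Thus $\cL_1$ preserves the level.

Now regard $\Psi$ as a one-form in its first index, valued in the second. Let $\hj=\pm1$ on types $(1,0)$ and $(0,1)$, and let $q$ be $Q$ minus the value of $\hj$ on the second index. From the definition,
\begin{equation}
\ip\Psi{\cL_1\Psi}=2\re\ip{\Psi_\alpha}{\hat\nabla_\alpha\Psi_{\hr}}-5|\Psi_{\hr}|^2-|\Psi_\alpha|^2\,,\label{L1form}
\end{equation}
where $\hat\nabla$ acts on the second index. Write the $(0,1)$ part as $z\bar\zeta+y$, with $y$ horizontal, and define
\begin{align}
\cD(z\bar\zeta+y)&=\big(\db^\dagger y-(3+q)z\big)\bar\zeta+2\db z+(1+q)y\,,&R&=2|\db y|^2\,,\nonumber\\
2\cO(z\bar\zeta+y)&=\big(\db^\dagger y-4z\big)\zeta+2\partial z\,.\label{DO}
\end{align}
On the $(1,0)$ part use the conjugate formulas, with $q\to-q$. Then (\ref{L1form}) says that $2\cL_1=\cD-3+\hj q+2\cO$. In particular $\cO$ is the part of $\cL_1$ that changes type.

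On a Ricci-flat K\"ahler manifold, the Lichnerowicz Laplacian of a tangent-valued $(0,1)$-form is twice its Dolbeault Laplacian~\cite{Koiso}. Apply this to $r^{-2}\Psi$, for which there are no radial boundary terms. The components of $\hat\db(r^{-2}\Psi)$ and $\hat\db^\dagger(r^{-2}\Psi)$ are those appearing in $\cD$ and $R$, and we obtain
\begin{equation}
\ip\Psi{(\hD+4)\Psi}=|\cD\Psi|^2+R\,.\label{B1}
\end{equation}
The same holds for ordinary one-forms. Expanding the squares and using (\ref{kahler}) gives, on the $(0,1)$ part,
\begin{align}
|(\cD-1)\Psi|^2&=4|\cO\Psi|^2+q^2|\Psi|^2\,,\label{B2}\\
|\cD\Psi|^2-(1+q)^2|\Psi|^2&=2|\db^\dagger y-2z|^2+2|\partial z|^2+2|\db z|^2+8|z|^2\geq0\,.\label{B3}
\end{align}
Since $\cO$ anticommutes with $\hj$, equations (\ref{B1}) and (\ref{B2}) combine into
\begin{equation}
\ip\Psi{(\hD-4\cL_1)\Psi}=|\cK\Psi|^2+R\,,\qquad\cK\equiv2\cO+\hj q-1\,.\label{B4}
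\end{equation}

\section{The mass matrix}

We decompose the fields by their helicity in the plane:
\begin{equation}
h_{ij}=\tau\delta_{ij}+\chi_{ij}\,,\quad h_{i\alpha}=A_{i\alpha}\,,\quad h_{\alpha\beta}=\gamma_{\alpha\beta}\,,\quad u=e^{12}\wedge\theta+e^i\wedge B_i+\omega\,.
\end{equation}
Here $\chi_{ij}$ is traceless, $\pi=\gamma^\alpha{}_\alpha$, and $t=\pi+2\tau$. The exterior derivative on $M_7$ is $d_\Sigma+e^iD_i+2e^{12}\iota_\xi$. The covariant derivatives of a one-form, and the mixed curvatures, are
\begin{gather}
\nabla_iv_j=D_iv_j+\epsilon_{ij}v_\xi\,,\quad\nabla_iv_\alpha=D_iv_\alpha-\xi_\alpha\epsilon_{ij}v_j\,,\quad\nabla_\alpha v_i=\partial_\alpha v_i-\xi_\alpha\epsilon_{ij}v_j\,,\nonumber\\
R_{1212}=-3\,,\qquad R_{i\alpha j\beta}=\delta_{ij}\xi_\alpha\xi_\beta-\epsilon_{ij}J_{\alpha\beta}\,,\qquad R_{ij\alpha\beta}=-2\epsilon_{ij}J_{\alpha\beta}\,.
\end{gather}
From now on $d$, $*$, $\nabla$ and the Hodge Laplacian $\Delta$ refer to $\Sigma$, unless stated otherwise. The nonzero helicities are described by
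\begin{equation}
\chi=\chi_{11}+i\chi_{12}\,,\qquad A=A_1+iA_2\,,\qquad C=i(B_1+iB_2)\,.
\end{equation}
We assemble the fields into a complex two-form and a real symmetric tensor on the cone:
\begin{equation}
\Phi=\hr\wedge A+C\,;\qquad\Psi_{\alpha\beta}=\gamma_{\alpha\beta}+\tau g_{\alpha\beta}\,,\quad\Psi_{\hr\alpha}=\theta_\alpha\,,\quad\Psi_{\hr\hr}=\pi+\tau\,.
\end{equation}
Write $\Psi=V+H+\sigma{\bf1}$, where $V$ is traceless of type $(1,1)$, $H$ is of type $(2,0)+(0,2)$, and $\sigma=\tau+\pi/3$. Let $\Theta=*\omega$, normalized as a two-index tensor so that $|\Theta|^2=2|\omega|^2$. Then
\begin{equation}
\cN=|\Psi|^2+|\Theta|^2+2|\Phi|^2+2|\chi|^2\,.
\end{equation}

Let $j=-iJ$ on one-forms of $\Sigma$. It is $\pm1$ on the horizontal types $(1,0)$ and $(0,1)$, and zero on $\eta$. Substitution into (\ref{E}) gives $\cE=\cE_2+2E+\cE_\times+\cE_0$, where
\begin{align}
\cE_2&=2|D_-\chi+2is|^2+2\ip\chi{(\Delta+2Q)\chi}\,,\\
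E&=\ip A{(\Delta+8-4j)A}+\ip C{\Delta C}-4\re\ip C{d(2-j)A}+4\re\ip{J\con C}{id^\dagger A}\,,\label{E1}\\
\cE_\times&=2|D_-\Phi|^2+8\re\ip{D_-\Phi}{iX-\Upsilon}+8|\Upsilon|^2\,,\label{Ex}\\
\cE_0&=|D\Psi|^2+|D\Theta|^2+\ip\Theta{\Delta\Theta}+\cE_{\rm FR}+8|V|^2+102|\sigma|^2-6|\sigma|^2-8\ip\omega Z\,.\label{E0raw}
\end{align}
The coefficient of $|\sigma|^2$ in (\ref{E0raw}) is thus 96. The abbreviations are
\begin{align}
s&=A_\xi+J\con C=\varpi\con\Phi\,,\nonumber\\
X&=\hr\wedge(\gamma_\xi-J\theta-\tau\eta)+\gamma\circ J-(\pi+\tau)J-\eta\wedge\theta=V\circ\varpi-\sigma\varpi\,,\nonumber\\
\Upsilon&=\hr\wedge(J\con\omega)+\iota_\xi\omega=\hat*(\varpi\wedge\Theta)\,,\nonumber\\
Z&=d(\gamma\circ J)+({\rm div}\,\gamma-dt+2\theta)\wedge J\,,\nonumber\\
\cE_{\rm FR}&=|\nabla\gamma|^2-2\textstyle\int R_{\alpha\gamma\beta\delta}\gamma^{\alpha\beta}\gamma^{\gamma\delta}+\frac13|d\pi|^2+\frac{56}3|\pi|^2+6|d\sigma|^2\nonumber\\
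&\qquad+2\ip\theta{(\Delta+16)\theta}+16\ip\theta{{\rm div}\,\gamma-d\pi}\,,
\end{align}
where $\gamma_\xi$ is the one-form $\gamma_{\xi\alpha}$. Note that $|X|^2=2|V|^2+3|\sigma|^2$. In collecting the algebraic terms of $\cE_0$ we have used
\begin{multline}
16|\pi|^2+12|t|^2+4|\gamma_{\xi\xi}-2\tau|^2+4|\gamma\circ J-tJ|^2+4|J\gamma_\xi|^2+8|J\theta|^2+16\ip\theta{J\gamma_\xi}\\
=\tfrac{56}3|\pi|^2+8|V|^2+96|\sigma|^2\,.
\end{multline}

Two further identities put $\cE_0$ in cone form. For the first, let $T=V+H$, so that $T_{\alpha\beta}=\gamma_{\alpha\beta}-\frac\pi3g_{\alpha\beta}$ and $T_{\hr\hr}=\frac{2\pi}3$. We have
\begin{gather*}
\hat\nabla^\dagger\hat\nabla-2\cL=\nabla^\dagger\nabla-4\Gamma\!\cdot\!\nabla-3\Gamma^2\,,\\
\ip T{\Gamma\!\cdot\!\nabla T}=-4\ip\theta{{\rm div}\,\gamma-d\pi}\,,\qquad-\ip T{\Gamma^2T}=16|\theta|^2+14|T_{\hr\hr}|^2+2|T_{\alpha\beta}|^2\,.
\end{gather*}
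The curvature of the cone is that of $\Sigma$ minus that of a unit sphere. It follows that $\cE_{\rm FR}=\ip\Psi{(\hD-2\cL)\Psi}-4|T|^2$.

For the second, the constraint $d\omega=0$ makes $\Theta$ tangential and coclosed, which is equivalent to $\cL_1\Theta=-\Theta$. Hence $\ip\Theta{\cL_1\Psi}=0$, by symmetry. In real terms $\cK=\cL_1+I\cL_1I-I\hat\nabla_\xi$, with $I$ the complex structure acting on the first index. Equivalently, $\cK-\cL_1=-{*(J\wedge e^\alpha)}\hat\nabla_\alpha$, with the two-form acting as a matrix. The tangential part of $\hat\nabla_\alpha\Psi$ is $\nabla_\alpha\Psi_{\beta\gamma}+2\delta_{\alpha(\beta}\theta_{\gamma)}$. Using $*(S\circ Y)=({\rm tr}\,S)\,{*Y}-S\circ{*Y}$ for symmetric $S$, and $\nabla_\alpha J=\eta\wedge e_\alpha$, we find
\begin{equation}
\ip\Theta{\cK\Psi}=\ip\omega{d(\psi\circ J)+({\rm div}\,\psi-d\,{\rm tr}\,\psi+2\theta)\wedge J}=\ip\omega Z\,,\qquad\psi=\gamma+\tau g\,.
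\end{equation}
Therefore
\begin{equation}
\cE_0=|D\Psi|^2+\ip\Psi{(\hD-2\cL)\Psi}+4|V|^2-4|H|^2+96|\sigma|^2+|D\Theta|^2+\ip\Theta{\Delta\Theta}-8\ip\Theta{\cK\Psi}\,.\label{E0}
\end{equation}

As a check, take $\Sigma=S^5$ with $V$ and $\Phi$ constant on the cone. For neutral modes of momentum $k$, the transverse vector mixes with $V$ through the matrix $\left(\begin{smallmatrix}k^2&4k\\4k&k^2+4\end{smallmatrix}\right)$. This reproduces the eigenvalues in Eq.~(3.4) of Ref.~\cite{DGP} at equal charges.

\section{A tachyon for each light meson}

Let $f$ be harmonic of degree $\ell>0$ and not antiholomorphic. The two-form $\hat\nabla f\con\bar\Omega$ is harmonic and divergence-free, so
\begin{equation}
v_f=\iota_x(\hat\nabla f\con\bar\Omega)\label{vf}
\end{equation}
is a nonzero harmonic $(0,1)$-form of degree $\ell$, with ${\rm div}\,v_f=x\cdot v_f=0$. Its restriction $A$ to $\Sigma$ is horizontal and coclosed, with $jA=-A$, $J\con dA=0$, and
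\begin{equation}
\Delta A=\mu A\,,\qquad\mu=w(w+2)\,,\qquad w=\ell+1\,.
\end{equation}
Its charge is $Q=Q_f-3$.

The form $E$ preserves the span of $A$ and $C\propto dA$. In an orthonormal basis it is
\begin{equation}
\begin{pmatrix}\mu+12&-6\sqrt\mu\\-6\sqrt\mu&\mu\end{pmatrix}.
\end{equation}
The lower eigenvalue is $w(w-4)$, attained at $C=dA/w$.

If $\ell<3$ then $Q<0$, and we can multiply by a lowest Landau level wavefunction annihilated by $D_-$. This mode enters the constraints (\ref{constr}), and couples to the other fields, only through $D_-\Phi$, $s$, $d^\dagger A$ and $dC$. All of these vanish. We therefore have an exact solution of the linearized equations, with
\begin{equation}
m^2=(\ell+1)(\ell-3)\,,\qquad m^2L^2+1=\tfrac13\ell(\ell-2)\,.\label{tach}
\end{equation}
It violates the BF bound when $\ell<2$, so $\lambda_1\geq12$ is necessary for stability. For $\ell=1$ it is the $W$ boson of Ref.~\cite{DGP}, with $m^2=-4$. For $\ell>1$ it is a massive vector in five dimensions.

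\section{Stability}

We now assume $\lambda_1\geq12$. In \S\S6.1--6.4 we show that $\cE+3\cN\geq0$ whenever $d\omega=0$. In \S6.5 we treat the three-form.

\subsection{Reduction to the internal space}

Two families of tensors need separate treatment. The first, $\cH$, consists of the primitive horizontal $(1,1)$-forms annihilated by $\partial$ and $\db$, together with their transposes. Equivalently, these are horizontal, traceless and divergence-free, so that $\cL_1=-1$ on them.

The second, $\cS$, arises from holomorphic $f$ with $2\leq\ell<3$. Here $v_f$ has $w=\ell+1$ and $Q=w-4$. Split $\hat\nabla v_f=P+N$ into types $(1,1)$ and $(0,2)$. Then $N\propto\hat\nabla f\con\bar\Omega$ is antisymmetric, both parts have level $n=w-2$, and (\ref{L1}) gives
\begin{equation}
\cL_1P=(w-2)(P+N)-P\,,\qquad\cL_1P^T=-P^T\,,\qquad\cL_1(P+N)=(w-2)(P+N)\,.\label{PN}
\end{equation}
Self-adjointness of $\cL_1$ requires $|P|^2=(w-2)|N|^2$. We define $\cS$ as the span of $P$, $P^T$, $N$ and their conjugates.

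The form $\cE$ is built from $\hD$, $\cL_1$, $Q$, $D_i$, parallel algebraic operations, and the map $s\mapsto\hr\wedge ds$. This is evident for $\cE_0$ and $\cE_\times$, and we will see it for $E$ in \S6.2. The last map preserves the level, and its image is orthogonal to $\cH$ and $\cS$. Hence $\cE$, and the condition $\cL_1\Theta=-\Theta$, split among $\cH$, $\cS$ and their orthogonal complement. We treat the complement first.

The term $\cE_2$ is nonnegative, by (\ref{nQ}). Since $X$ and $\Upsilon$ are real, and $X$ is of type $(1,1)$,
\begin{align}
\cE_\times&=2|\re D_-\Phi-2\Upsilon|^2+2|\im D_-\Phi+\tfrac54X|^2-\tfrac{25}8|X|^2+3\re\ip{D_-\Phi}{iX}\nonumber\\
&\geq-\tfrac{25}8|X|^2-\tfrac12|DX|^2-\tfrac92|\Phi^{11}|^2\,.\label{split}
\end{align}
In the last step we integrated by parts. Now $|D\Psi|^2\geq\frac12|DX|^2+|DH|^2$. Using also (\ref{landau}) and (\ref{B4}), it is enough to prove the two inequalities
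\begin{gather}
E+3|\Phi|^2\geq\tfrac94|\Phi^{11}|^2\,,\label{I}\\
|\cK\Psi|^2+\tfrac34|V|^2+\ip H{(2|Q|-1)H}+104|\sigma|^2+\ip\Theta{(\Delta+2|Q|+3)\Theta}\geq8\ip\Theta{\cK\Psi}\,.\label{II}
\end{gather}

\subsection{Helicity one}

Write the type components of $\Phi$ as
\begin{equation}
\Phi^{11}=\zeta\wedge a+\bar\zeta\wedge a'+A_\xi\,\hr\wedge\eta+C^{11}\,,\quad\Phi^{02}=\bar\zeta\wedge y+C^{02}\,,\quad\Phi^{20}=\zeta\wedge y'+C^{20}\,.
\end{equation}
Here $a,y$ are horizontal $(0,1)$-forms, $a',y'$ are horizontal $(1,0)$-forms, and the $C^{pq}$ are horizontal. From the connection,
\begin{align}
\ip\Phi{\hD\Phi}&=\ip A{\Delta A}+\ip C{(\Delta-4)C}-4\re\ip C{dA}\,,\label{DPhi}\\
\ip\Phi{\cL\Phi}&=2\re\ip C{dA}-4|A|^2-2|C|^2\,.
\end{align}
Subtracting (\ref{DPhi}) from (\ref{E1}) and using (\ref{kahler}), we find that $E'\equiv E-\ip\Phi{\hD\Phi}$ is
\begin{align}
E'={}&4\re\ip s{id^\dagger A}-8\re\ip{C^{11}+C^{02}}{(\partial+\db)(a+y)}-8\re\ip{A_\xi}{i\db^\dagger y+i\partial^\dagger a'+J\con C}\nonumber\\
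&+(8-4Q)\big(|A_\xi|^2+2|a|^2\big)+(16+8Q)|y|^2+16\re\ip ay\nonumber\\
&+8|a'|^2+4|C^{11}|^2+4|C^{02}|^2+4|\Phi^{20}|^2\,.\label{Ep}
\end{align}
Let $\cD$ act on the $(1,0)$ index of $\Phi^{11}$, and on the $(1,0)$-form dual to $\Phi^{02}$. Explicitly,
\begin{align}
\ip{\Phi^{11}}{\cD\Phi^{11}}={}&4\re\ip{C^{11}}{\partial a+JA_\xi}-4\re\ip{a'}{i\partial A_\xi}\nonumber\\
&-Q\big(|C^{11}|^2+2|a'|^2\big)+(Q-2)\big(2|a|^2+|A_\xi|^2\big)\,,\nonumber\\
\ip{\Phi^{02}}{\cD\Phi^{02}}={}&4\re\ip{C^{02}}{\db y}+Q|C^{02}|^2-2(Q+2)|y|^2\,.
\end{align}
Apart from its first term, (\ref{Ep}) is a sum of these two expressions, multiples of the norms of the type components, and $-4$ times the part of $\ip\Phi{\cL\Phi}$ that mixes $\Phi^{11}$ with $\Phi^{02}$. The first term is $4\re\ip{\hr\wedge ds}{i\Phi}$. So $E$ preserves the level, and we may fix $n$ and $Q$.

Most of the dependence on $s$ is absorbed by the shift $\tilde\Phi=\Phi^{11}-\frac12s\varpi$, $\tilde C=C^{11}-\frac12sJ$. This satisfies $|\Phi^{11}|^2=|\tilde\Phi|^2+\frac14|s|^2$, and
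\begin{align}
E'={}&\ip{\tilde\Phi}{(4-2Q-2\cD)\tilde\Phi}+\ip{\Phi^{02}}{(4+2Q-2\cD)\Phi^{02}}\nonumber\\
&-8\re\Big[\ip{C^{02}}{\db a}+\ip y{iJ\con(\db\tilde C+2iJ\wedge a)}\Big]\nonumber\\
&+Q|s|^2+4\re\ip s{i\partial^\dagger y'}+4|\Phi^{20}|^2\,.\label{rows}
\end{align}
We bound the three lines in turn, setting $w=n+2$.

In the first line, $\cD\leq w$ by (\ref{B1}).

In the second, the quantity $R$ for the $(0,1)$ index of $\tilde\Phi$ is $4|\db a|^2+2|\db\tilde C+2iJ\wedge a|^2$. For this index $1+q=Q$, so (\ref{B1}) and (\ref{B3}) give $R\leq(w^2-Q^2)|\tilde\Phi|^2$. By Cauchy-Schwarz the line is at least $-4\sqrt R\,|\Phi^{02}|$.

In the third, $|\partial s|^2=\frac12(n+Q)(n-Q+4)|s|^2\leq2(n+Q)(n+1)|s|^2$ by (\ref{nQ}), and $|\Phi^{20}|^2\geq2|y'|^2$. The line is therefore at least $-4n(\frac14|s|^2+|\Phi^{20}|^2)$.

Altogether,
\begin{align}
E\geq{}&(n^2+2n-2Q)|\tilde\Phi|^2+(n^2+2n+2Q)|\Phi^{02}|^2-4\sqrt{w^2-Q^2}\,|\tilde\Phi|\,|\Phi^{02}|\nonumber\\
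&+n^2\big(\tfrac14|s|^2+|\Phi^{20}|^2\big)\,.\label{Ebound}
\end{align}
The first line has eigenvalues $n^2+2n\pm2w$, and so
\begin{equation}
E\geq(n^2-4)|\Phi|^2\,.\label{n2}
\end{equation}
This proves (\ref{I}) for $n\geq2$. For $n<2$ there are three cases.

If $\Phi^{02}\neq0$, then $3\leq w<4$ and $0\leq w+Q\leq2(w-3)$ by (\ref{Qrange}), the exception having been removed with $\cS$. Add $\frac34|\tilde\Phi|^2+3|\Phi^{02}|^2$ to the first line of (\ref{Ebound}). The resulting $2\times2$ matrix has positive trace, and determinant
\begin{equation}
(w-1)(w-3)\left(w^2+\tfrac34\right)-\tfrac92(w+Q)\geq0\,.
\end{equation}

If $\Phi^{02}=0$ and $Q\leq n$, then (\ref{Ebound}) gives $E\geq0$ directly.

If $\Phi^{02}=0$ and $Q>n$, then $s=0$ by (\ref{nQ}). The contraction of $x$ with the $(1,0)$ index of $\Phi^{11}$ is a harmonic $(0,1)$-form of degree $n+1<Q+1$, so it too vanishes. Then $\cD=-Q$ on $\Phi^{11}$, and (\ref{rows}) gives $E=w^2|\Phi|^2$.

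In each case (\ref{I}) holds.

\subsection{Helicity zero}

By (\ref{DPhi}), a coclosed $\Theta$ of level $n$ has $\Delta=(n+2)^2$. We claim that on the complement of $\cH$ and $\cS$,
\begin{equation}
\Delta+2|Q|+3\geq16\,.
\end{equation}
This is clear for $n\geq2$. If $n<2$ and $\Theta$ has a $(0,2)$ or $(2,0)$ part, then $n\geq1$ and $|Q|\geq4-n$ by (\ref{Qrange}), and the left side is at least 18. Otherwise $\Theta$ is tangential and of type $(1,1)$, hence horizontal. Its trace has level less than 2 and so is constant, and the constant vanishes because $J$ is exact. Since $\Theta$ is also divergence-free it lies in $\cH$, which is excluded.

Only the antisymmetric part of $\cK\Psi$ couples to $\Theta$, and
\begin{equation}
16|\Theta|^2-8\ip\Theta{\cK\Psi}+|(\cK\Psi)_{\rm anti}|^2\geq0\,.
\end{equation}
It remains to use the symmetric part. Let $\Psi'=V+\sigma{\bf1}-H$. The operator $\cO$ is self-adjoint and exchanges $H$ with $V+\sigma{\bf1}$, so it drops out of $\ip{\Psi'}{\cK\Psi}$. The remaining term $\hj q-1$ equals $\hj Q-2$ on $H$. On $V+\sigma{\bf1}$ it equals $\hj Q$, which has vanishing expectation value in a symmetric tensor. Therefore
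\begin{equation}
|(\cK\Psi)_{\rm sym}|^2\geq\ip{\Psi'}{\cK\Psi}-\tfrac14|\Psi|^2\geq\ip H{(2-|Q|)H}-\tfrac14|\Psi|^2\,.
\end{equation}
In (\ref{II}) this leaves the coefficient $\frac12$ for $|V|^2$, $\frac34+|Q|$ for $|H|^2$, and a positive coefficient for $|\sigma|^2$. This proves (\ref{II}).

\subsection{The two remaining families}

On $\cH$ we have $h=V$, $t=0$, $v=F\con u=0$ and $h\circ F=-2X$. With $d$ the seven-dimensional derivative, $|dX|^2=2|DV|^2+2Q^2|V|^2$, and
\begin{equation}
\cE=\tfrac12|dX|^2+4|V|^2+2|du|^2+2|d^\dagger u|^2-8\ip{d^\dagger u}X\,.
\end{equation}
Splitting the last term as $5+3$, just as in (\ref{split}), gives
\begin{equation}
\cE+3\cN\geq\tfrac34|V|^2+\tfrac32|u|^2\,.
\end{equation}

On $\cS$ we have $3\leq w<4$, and the fields have charges $\pm Q$ with $Q=w-4<0$. At charge $Q$,
\begin{equation}
V\propto P+P^T\,,\qquad\Theta\propto P-P^T-(w-2)N\,,
\end{equation}
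the second being the tangential combination. A fraction $2/w$ of $|\Theta|^2$ is of type $(1,1)$. From (\ref{PN}), $\cL V=(w-4)V$ and $\cK(P+P^T)=2(w-2)N+Q(P-P^T)$. Hence
\begin{equation}
(\hD-2\cL-4)V=w(w-2)V\,,\qquad|\ip\Theta{\cK V}|\leq2\sqrt{2/w}\,|\Theta|\,|V|\,.
\end{equation}

The two charges of $\Phi$ behave differently. The component $\Phi_Q$ has $E+3|\Phi_Q|^2\geq0$, by (\ref{n2}). The component $\Phi_{-Q}$ has no $(0,2)$ part, and its $(1,0)$ index is orthogonal to $x$. As in \S6.2, it then has $E=w^2|\Phi_{-Q}|^2$.

In $\cE_\times$ we therefore complete the square in $D_-\Phi_Q$ with all of $iX-\Upsilon$, and in $D_-\Phi_{-Q}$ with $\Upsilon$ alone. For the remaining term we use
\begin{equation}
8\re\ip{D_-\Phi_{-Q}}{iX_{-Q}}\geq-16|\Phi_{-Q}|^2-|D_+X_{-Q}|^2\,.
\end{equation}
Here $16<2(w^2+3)$, and $|D_+X_{-Q}|^2=|DV|^2-2|Q||V|^2$ by (\ref{landau}).

The squares cost $8|\Upsilon|^2$, $8|X_Q|^2=8|V|^2$, and a cross term of size at most $8\sqrt{2/w}\,|\Theta||V|$. The first two are cancelled by the corresponding terms in (\ref{Ex}) and (\ref{E0raw}). Using (\ref{landau}) for $\Theta$, we are left with
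\begin{equation}
\cE+3\cN\geq(w^2-4w+11)|V|^2+(w^2-2w+11)|\Theta|^2-24\sqrt{2/w}\,|\Theta|\,|V|\,.
\end{equation}
The product of the diagonal entries is at least 112, while the square of the off-diagonal entry is $288/w\leq96$. This completes the argument for the metric and five-form.

\subsection{The three-form}

By (\ref{G}) it suffices to show that, for every two-form $b$ on $M_7$,
\begin{equation}
\mathcal F\equiv|db|^2+i\textstyle\int\bar b\wedge db\wedge F+3|b|^2\geq0\,.
\end{equation}
Let $B$ be the coclosed part of the component of $b$ along $\Sigma$. The first two terms are gauge invariant, so in them we may take $b=B+e^i\wedge\beta_i+e^{12}\beta_0$. Define $\beta_\pm=(\beta_1\pm i\beta_2)/\sqrt2$, and
\begin{equation}
Y=d\beta_0+\epsilon_{ij}D_i\beta_j\,,\qquad U=2(\iota_\xi B)^{10}+(J\con B)\,\zeta\,,\qquad S=U|_\Sigma\,.
\end{equation}
Thus $Y$ is the $e^{12}$ component of the seven-dimensional derivative of $b-B$, and $U$ is a $(1,0)$-form on the cone with $|U|^2\leq4|B|^2$. Integration by parts gives
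\begin{align}
\mathcal F={}&|Y+2S|^2+3|b-B|^2+\sum_\pm\Big(|d\beta_\pm|^2\mp2\textstyle\int J\wedge\bar\beta_\pm\wedge d\beta_\pm\Big)\nonumber\\
&+|DB|^2+\ip B{(\Delta+4i{*d}+3)B}-2|U|^2\,.\label{F}
\end{align}
The sum depends only on the coclosed parts of $\beta_\pm$. It is nonnegative, because $\Delta\geq8$ on coclosed one-forms and $|J\wedge\beta|\leq\sqrt2|\beta|$.

Expand $B$ in eigenforms $i{*dB}=\mp\nu B$ with $\nu\geq0$. We call these \emph{light} and \emph{heavy}; the operator in the second line of (\ref{F}) is $\nu^2\mp4\nu+3$ on them. The three-form $\mathcal G=\hr\wedge B+i{*B}$ is imaginary self-dual, and it is closed when extended with degree $\pm\nu-3$. It is therefore harmonic. So is $U=\varpi\con\mathcal G$, which has level $\nu-3$ for light forms and $\nu-1$ for heavy forms. Eigenforms whose $U$ have different levels do not mix in the second line, and there are the following cases.

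For light forms with $\nu\geq5$, and heavy forms with $\nu\geq3$, we have $\nu^2\mp4\nu+3\geq8$. This dominates $2|U|^2$.

For heavy forms with $\nu<3$, $U=0$. Indeed $r^{-\nu-3}U$ is divergence-free, which excludes $\hat\partial f$ in (\ref{gap}), and $U\propto\zeta$ is excluded because $B$ is orthogonal to $J$. For light forms with $3\leq\nu<4$, $U=0$ by (\ref{gap}), and $\nu^2-4\nu+3\geq0$.

For light forms with $\nu<3$, both $U$ and the $(3,0)$ part of $\mathcal G$ have forbidden degrees, so $\mathcal G$ is primitive of type $(1,2)$. The $(0,2)$ part of $\iota_x\mathcal G$ also has a forbidden degree. Hence $B$ is horizontal of type $(1,1)$, and $\nu=|Q|$. With (\ref{landau}), the second line is at least $(\nu^2-2\nu+3)|B|^2>0$.

This leaves the light forms with $4\leq\nu<5$. By (\ref{gap}) they have $U=\hat\partial f$, where $f$ has degree $\ell=\nu-2\in[2,3)$ and also depends on the $x^i$. Put $M=\frac14|U|^2$ and $k^2=|Df|^2/|f|^2$. Their contribution to the second line of (\ref{F}) is at least
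\begin{equation}
(\ell^2-9+k^2)\,M\,,\qquad M=\tfrac14(\ell+Q)(\ell+2)|f|^2\,.\label{deficit}
\end{equation}
This can be negative, and the deficit must be made up by the first line.

Suppose first that $f$ is not holomorphic, so $|Q|\leq\ell-2$. The one-form $A_f=(\ell-Q)\hat\partial f-(\ell+Q)\hat\db f$ is tangential and coclosed, with $\Delta A_f=\ell(\ell+2)A_f$. Its exterior derivative on the cone is primitive of type $(1,1)$, so $J\wedge dA_f=-\ell\,{*A_f}$. Along $A_f$, the sum in (\ref{F}) is thus at least $\ell^2|\beta|^2$.

Since $A_f$ has level $\ell-1$, the other eigenforms do not contribute to the projection $S_1$ of $S$ on $A_f$. We find $S_1=A_f/2\ell$ and $|S_1|^2=2(1-Q/\ell)M$. Along $A_f$,
\begin{equation}
|Y+2S_1|^2+\ell^2|\beta|^2\geq3|S_1|^2+2\re\ip Y{S_1}+\ell^2|\beta|^2\geq3|S_1|^2-\frac{|DS_1|^2}{\ell^2}\geq3|S_1|^2-k^2M\,.
\end{equation}
Adding (\ref{deficit}) gives $(\ell^2-3-6Q/\ell)M\geq(\ell^2-9+12/\ell)M\geq0$.

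Suppose finally that $f$ is holomorphic. Then $Q=\ell$ and $k^2\geq2\ell$, and these charge sectors are disjoint from those just considered. For any coclosed $B$, orthogonality to $d(f\eta)$ gives $(2\ell+4)\ip{df}S=(\ell+4)\ip{\hat\partial f}U$. So the other eigenforms again do not contribute, and the projection of $S$ on $df$ is $df$ itself. Integration by parts on $M_7$ gives
\begin{equation}
|\ip Y{df}|^2\leq|b-B|^2\left(|\Delta f|^2+|Ddf|^2+4|\eta\wedge df|^2\right)=\Lambda\,|b-B|^2|df|^2\,,
\end{equation}
with $\Lambda=\ell(\ell+4)+k^2+16/(\ell+4)$. Minimizing over the component of $Y$ along $df$,
\begin{equation}
|Y+2S|^2+3|b-B|^2\geq\frac{12\,|df|^2}{\Lambda+3}\geq\frac{24M}{\Lambda+3}\,.
\end{equation}
The deficit (\ref{deficit}) is at most $M$, and it is present only when $\ell^2+k^2<9$. In that range $\ell<2.2$ and $\Lambda+3<24$. Hence $\mathcal F\geq0$, and the result stated in \S1 follows.

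\subsection{Coulomb branch}

Ref.~\cite{AP} computed the potential for a particular class of probe D3-branes on $S^5$. At equal charges, a calibration argument of the kind used in Ref.~\cite{MT} covers all embeddings and every $\Sigma$.

Write the $AdS_3$ metric as $d\rho^2+e^{2\rho/L}ds^2_{1,1}$. Consider a brane that fills $\mathbb R^{1,1}$ and wraps a closed surface in the remaining directions, along which $\rho$ may vary. Its energy density is proportional to $\int e^{2\rho/L}({\rm area}\mp\frac L2F)$. Since $F=3(e^{12}-J)+\frac12d\tilde\eta$, integration by parts replaces $\frac L2F$ by
\begin{equation}
\tfrac{\sqrt3}2(e^{12}-J)-\tfrac12\,d\rho\wedge\tilde\eta\,.
\end{equation}
On any unit two-plane this form is at most $\sqrt3/2$. The energy is therefore at least $1-\sqrt3/2$ times the contribution of the tension. The Coulomb branch is lifted in every direction, and D3-brane domain walls are subextremal.

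\section{Conclusions}

Holomorphic functions of degree $\ell$ are dual to chiral mesons of dimension $\ell$, so the criterion can be read off from the gauge theory. The magnetic $AdS_3\times\mathbb R^2$ is stable exactly when there is no chiral meson of dimension less than 2.

On $S^5$ we recover the known instability. The conifold has mesons of dimension $3/2$, so the solution on $T^{1,1}$ is also unstable, with $m^2L^2=-5/4$. This tachyon is a massive KK vector, and it is not seen in minimal supergravity.

A nontrivial $\Gamma\subset SU(3)$ acting freely on $S^5$ leaves no linear function invariant. Every such $S^5/\Gamma$ is therefore stable, including $S^5/\mathbb Z_3$ and the $\mathbb Z_7$ orbifold proposed in Ref.~\cite{AP}. On $T^{1,1}/\mathbb Z_2$, and on the regular spaces over $dP_3,\dots,dP_8$, all mesons have dimension a multiple of 3, so these are stable as well. For $Y^{p,q}$ with $p>q\geq1$, the chiral ring is generated by operators with $R$-charges $2$ and $p\pm pq/(2p+\sqrt{4p^2-3q^2})$~\cite{BK}. These are at least $5/3$, so $\ell\geq5/2$ and the whole family is stable. We thus obtain infinitely many nonsupersymmetric magnetic solutions, with known UV gauge theories, that have no BF-violating mode in ten-dimensional supergravity.

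Our analysis is classical and linear, and it concerns only the infrared geometry at equal charges. It does not decide whether the narrow window of Ref.~\cite{DGP} on $S^5$ survives at higher KK levels. Nor does it exclude bound states in the region that interpolates to $AdS_5$, which can occur in related models~\cite{Strydom}. The dilaton remains a flat direction, as discussed in Ref.~\cite{AP}. When $\lambda_1=12$, as it is for $S^5/\Gamma$ and $Y^{p,q}$, the mode (\ref{tach}) with $\ell=2$ saturates the bound, and its fate depends on corrections to supergravity. Finally, we have excluded only one class of nonperturbative decay. If all nonsupersymmetric AdS vacua decay, as conjectured in Ref.~\cite{OV}, then these must do so through something other than a supergravity tachyon or a probe D3-brane wall. The nucleation of KK monopoles, which would screen the magnetic field~\cite{AP}, is a natural candidate.

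\end{document}
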